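# Stable Multi-Humped Solitons in a Three-Wave System with Linear Mixing and Arbitrary Walkoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Malomed introduced a Type-II second-harmonic-generation model with linear mixing and walkoff between the two fundamental-frequency (FF) components. Their simulations produced stable single-humped solitons and quasi-stable double-humped pulses. We prove that the model has exactly stationary, nonlinearly stable solitons with arbitrarily many humps. These solitons are ground states. For any walkoff and velocity, ground states exist above a power threshold and form a stable set. Their two FF components have opposite signs at every point of the Fourier spectrum, which excludes a double-humped shape. At high power, for all values of the parameters, the ground state is unique and its in-phase counterpart is linearly unstable. At low power, in the symmetric model with a sufficiently large mismatch, the ground state is unique and becomes multi-humped when the squared walkoff exceeds the mixing constant.

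## 1. Introduction and formulation of the model

Media with quadratic nonlinearity support many kinds of solitons, see reviews [1,2]. Kaplan and Malomed [3] added linear mixing $\kappa$ and walkoff $b_{1,2}$ to the Type-II second-harmonic-generation (SHG) system for two FF fields $A,B$ and the second harmonic (SH) $C$:

$$i\delta A_z+ib_1A_\tau+\tfrac12A_{\tau\tau}-\beta A+B^*C=\kappa B,\tag{1}$$
$$i\delta^{-1}B_z+ib_2B_\tau+\tfrac12B_{\tau\tau}-\beta^{-1}B+A^*C=\kappa A,\tag{2}$$
$$i\sigma C_z+\tfrac12DC_{\tau\tau}-\alpha C+AB=0.\tag{3}$$

We take $\delta,\sigma,D,\kappa>0$ and $\beta\ne0$. The other parameters are arbitrary real numbers.

The findings of Ref. [3] were numerical. Without walkoff, real solitons were stable for opposite signs of $A$ and $B$, and unstable for equal signs. With walkoff, the shooting method did not converge, but simulations produced stable chirped pulses. They also produced double-humped pulses, which were long-lived but not stationary.

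Rigorous results are available for $\kappa=0$. Lopes [4] proved uniqueness and stability in a special phase-matched case. Moving ground states exist [5,6], and the stability of their set has been proved at small velocities [6]. Uniqueness is known for the two-wave reduction [7,8], and Ref. [8] announces it for three waves in dimensions 2 to 5.

For $\kappa\ne0$, the linear part of Eqs. (1), (2) is that of a spin-orbit-coupled condensate. Striped solitons of such condensates with cubic nonlinearity were obtained by formal expansions and simulations [9]. A three-dimensional quadratic version was studied numerically [10]. Multi-pulse solitons of the ordinary SHG model are unstable [11]. The stability results known to us for multi-humped solitons in related coupled-wave models rest on numerics [12,13] or on integrability [14]. We know of no existence or stability theorem for Eqs. (1)–(3) with mixing and walkoff.

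Our main aim is to prove that this system has stable solitons with any prescribed minimum number of humps (Theorem 5). After describing the linear spectrum, we construct stable ground states for any walkoff and velocity, which gives the walking solitons conjectured in Ref. [3]. We then find the exact form of the sign rule in the presence of walkoff. This rule leads to uniqueness at high and low power, and hence to the stability of individual solitons.

## 2. The linear spectrum

For a soliton with velocity $v$, we use $\tau-vz$ as the new variable $\tau$ and set

$$U=(u_1,u_2,u_3)=\left(\sqrt{\delta/\sigma}\,A,\ -B/\sqrt{\delta\sigma},\ -C\right).$$

Thus equal signs of $u_1,u_2$ mean opposite signs of $A,B$. The equations become

$$i\partial_zu_1=p_1u_1-\kappa u_2-u_2^*u_3,\quad i\partial_zu_2=p_2u_2-\kappa u_1-u_1^*u_3,\quad i\partial_zu_3=p_3u_3-u_1u_2.\tag{4}$$

Here $p_j$ multiplies the Fourier transform $\hat u(k)=(2\pi)^{-1/2}\int ue^{-ik\tau}d\tau$ by

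$$p_1=\frac{k^2/2+b_1k+\beta}{\delta}-vk,\quad p_2=\delta\Big(\frac{k^2}{2}+b_2k+\frac1\beta\Big)-vk,\quad p_3=\frac{Dk^2/2+\alpha}{\sigma}-vk.$$

We write $p_j=d_jk^2+c_jk+m_j$, with $d_j>0$.

Let $\langle f,g\rangle=\mathrm{Re}\int f^*g$, let $\|\cdot\|$ be the $L^2$ norm, and let $\Gamma=\mathrm{diag}(1,1,2)$. The conserved Hamiltonian and power are

$$H=\sum_j\langle u_j,p_ju_j\rangle-2\kappa\langle u_1,u_2\rangle-\mathcal N,\qquad \mathcal N=2\langle u_3,u_1u_2\rangle,\qquad Q=\langle U,\Gamma U\rangle.\tag{5}$$

(The weight of $|C|^2$ in the conserved integral is $2\sigma$, rather than the $\sigma$ printed in Ref. [3].) Since $|\mathcal N|\lesssim Q\|U\|_\infty\lesssim Q^{5/4}\|U'\|^{1/2}$, bounds on $H$ and $Q$ bound the $H^1$ norm. As $H^1(\mathbb R)$ is an algebra, Eqs. (4) are globally well posed in it.

A soliton is a solution $e^{iK\Gamma z}U(\tau)$ with $0\ne U\in H^1$, so that

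$$(M+K)\binom{u_1}{u_2}=u_3\binom{u_2^*}{u_1^*},\qquad(p_3+2K)u_3=u_1u_2,\qquad M=\begin{pmatrix}p_1&-\kappa\\-\kappa&p_2\end{pmatrix}.\tag{6}$$

Its *orbit* consists of all $e^{i\theta\Gamma}U(\tau-\tau_0)$. A set is *stable* if solutions starting sufficiently close to it in $H^1$ remain within any prescribed distance of it for all $z$. A soliton is stable if its orbit is. Uniqueness of a ground state means uniqueness of its orbit.

The lower eigenvalue of $M(k)$ is

$$\lambda(k)=\tfrac12(p_1+p_2)-\sqrt{\tfrac14(p_1-p_2)^2+\kappa^2}.\tag{7}$$

Its unit eigenvector $e(k)$ is smooth and has positive components. The other eigenvalue is higher by at least $2\kappa$. Define

$$\lambda_F=\min\lambda,\qquad\lambda_S=\tfrac12\min p_3,\qquad\Lambda=\min(\lambda_F,\lambda_S),\qquad s(k)=p_3(k)-2\lambda_F.$$

The semi-infinite gap is $K>-\Lambda$. The points where $\lambda=\lambda_F$ are the zeros of the nonnegative quartic $\det(M-\lambda_F)$. Hence there are one or two such minima. If there are two, both are nondegenerate ($\lambda''>0$).

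The *symmetric case* is $\delta=\beta=1$, $b_1=-b_2=b$, $v=0$, for which $\lambda=1+k^2/2-\sqrt{b^2k^2+\kappa^2}$. If $b^2<\kappa$, it has one nondegenerate minimum. If $b^2>\kappa$, it has two minima $\pm k_0$, with

$$r\equiv\frac{\kappa}{b^2},\qquad k_0=|b|\sqrt{1-r^2},\qquad\lambda_F=1-\frac{b^2}{2}(1+r^2),\qquad\lambda''(\pm k_0)=1-r^2.\tag{8}$$

The vectors $e(\pm k_0)$ then differ by an interchange of their components, whose product is $r/2$.

## 3. Solitons at arbitrary values of the walkoff

### 3.1 Ground states

Write $E=H-\Lambda Q=T-\mathcal N$. The quadratic part $T$ is positive for $U\ne0$. Let $J(Q)$ be the infimum of $E$ at power $Q$, and call a minimizer a *ground state*. We use the method of Cazenave and Lions [15].

**Theorem 1.** *There is a finite threshold $Q_*\ge0$, which vanishes if and only if $\lambda_F\le\lambda_S$, such that no ground state exists for $0<Q<Q_*$. For $Q>Q_*$, ground states exist, are solitons with $K$ in the gap, and form a stable set.*

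*Proof.* For $t\ge1$ we have $E(tU)=t^2T-t^3\mathcal N\le t^3E(U)$. Hence

$$J(tQ)\ge t^{3/2}J(Q),\qquad0<t\le1.\tag{9}$$

Put $Q_*=\inf\{Q:J(Q)<0\}$. It is finite, because $E(tU)<0$ for large $t$ whenever $\mathcal N(U)>0$. By Eq. (9), $J<0$ for $Q>Q_*$.

Broad wave packets at the bottom of the spectrum show that $J\le0$. Thus $J=0$ below $Q_*$. A minimizer there would give $E(tU)=(t^2-t^3)T<0$ for all $t>1$, contrary to the definition of $Q_*$.

If $\lambda_F>\lambda_S$, then $T\gtrsim\|(u_1,u_2)\|_{H^1}^2$ and $|\mathcal N|\lesssim\sqrt Q\,\|(u_1,u_2)\|_{H^1}^2$. Therefore $Q_*>0$. If $\lambda_F\le\lambda_S$, let $k_1$ minimize $\lambda$, write $e(k_1)=(e_{11},e_{12})$, and take

$$(u_1,u_2)=\varepsilon\,e(k_1)e^{ik_1\tau}f(\varepsilon\tau),\qquad u_3=t\varepsilon^2e^{2ik_1\tau}f^2(\varepsilon\tau)$$

with real $f\in C_c^\infty$. Then $Q=O(\varepsilon)$ and

$$\varepsilon^{-3}E\to\text{const}\cdot\|f'\|^2+\left[t^2s(2k_1)-2te_{11}e_{12}\right]\int f^4.$$

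This limit is negative if we choose $t>0$ small and then $f$ of large amplitude. Hence $Q_*=0$.

Now let $J(Q)<0$, and let $U_n$ be a minimizing sequence. It is bounded in $H^1$. Since $\mathcal N\ge-E$, the norms $\|U_n\|_\infty$ are bounded away from zero. After translations, a subsequence therefore converges weakly and locally uniformly to some $U\ne0$.

Cross terms between $U$ and $U_n-U$ tend to zero. Thus $E(U_n)=E(U)+E(U_n-U)+o(1)$, and likewise for the power. If $U$ carries the fraction $t$ of the power, Eq. (9) gives

$$J(Q)\ge\left[t^{3/2}+(1-t)^{3/2}\right]J(Q).$$

This forces $t=1$. Then $U_n\to U$ in $L^2$ and $\mathcal N(U_n)\to\mathcal N(U)$. So $U$ is a minimizer, $T(U_n)\to T(U)$, and the convergence holds in $H^1$.

The Lagrange equation is Eq. (6). Its scalar product with $U$ gives

$$(K+\Lambda)Q=-E+\mathcal N/2>0.\tag{10}$$

Finally, suppose that initial data $U_n(0)$ approach the set of ground states, and take any $z_n$. By the conservation laws, $U_n(z_n)$ becomes a minimizing sequence after multiplication by factors tending to 1. Hence it also approaches that set. ∎

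The compactness of minimizing sequences up to translations required only $J<0$, and holds for $\kappa=0$ too.

### 3.2 The sign rule

With walkoff the fields are complex, so their signs cannot be compared at a given $\tau$. They can be compared at a given $k$. Let $U^\sharp$ be the triple with Fourier transforms $|\hat u_j|$, and call $U$ *normalized* if $U=U^\sharp$. The comparison of $U$ with $U^\sharp$, followed by recovery of the phase, is an idea developed for scalar equations in Refs. [16].

**Theorem 2.** *For $Q>Q_*$, every ground state satisfies, after a shift and a phase rotation,*

$$\hat A(k)>0,\qquad\hat B(k)<0,\qquad\hat C(k)<0\qquad\text{for all real }k.\tag{11}$$

*Proof.* Passing to $U^\sharp$ preserves $Q$ and the diagonal terms of $H$. It cannot decrease either of

$$\langle u_1,u_2\rangle=\mathrm{Re}\int\hat u_1^*\hat u_2\,dk,\qquad\mathcal N=\sqrt{2/\pi}\ \mathrm{Re}\iint\hat u_1(k)\hat u_2(q)\hat u_3^*(k+q)\,dk\,dq.$$

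Hence $U^\sharp$ is a ground state, and neither integral changes. Both $U$ and $U^\sharp$ solve Eq. (6), whose right-hand sides are integrable. Their transforms are therefore continuous.

Let $\Omega_j$ be the open set where $\hat u_j\ne0$. It is nonempty because $\mathcal N>0$. In the gap, all four entries of $(M(k)+K)^{-1}$ are positive. Equation (6) for $U^\sharp$ thus gives

$$\Omega_1=\Omega_2\equiv\Omega,\qquad\Omega_3=\Omega+\Omega,\qquad\Omega=\Omega_3-\Omega.$$

So $\Omega$ is invariant under addition of $\Omega-\Omega$, which contains an interval around zero. Hence $\Omega=\mathbb R$.

The phase factors $\psi_j=\hat u_j/|\hat u_j|$ are now continuous on $\mathbb R$. Equality in the two integrals requires $\psi_1=\psi_2$ and $\psi_3(k+q)=\psi_1(k)\psi_1(q)$. Thus $\psi_1(k)\psi_1(q)=\psi_1(0)\psi_1(k+q)$. It follows that $\psi_{1,2}=e^{i(\theta-k\tau_0)}$ and $\psi_3=e^{i(2\theta-k\tau_0)}$, as claimed. ∎

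Equation (11) implies $u_j(-\tau)=u_j^*(\tau)$ and $|u_j(\tau)|<u_j(0)$ for $\tau\neq0$. Each intensity has its highest peak at the center, and any other peaks come in pairs. **No ground state is double-humped.** In particular, the double-humped shape seen in Ref. [3] is not that of a ground state.

If all $c_j=0$, replacing $u_j(\tau)$ by $|u_j(\tau)|$ also produces a ground state, which is strictly positive by Eq. (6). Equality in the gradient terms makes the phases constant. A normalized ground state is therefore real, even and positive; this holds for $\kappa=0$ as well. We recover the rule $\mathrm{sgn}A=-\mathrm{sgn}B$ of Ref. [3].

Let $X$ be the real space of $H^1$ triples with real Fourier transforms. Call a normalized ground state *nondegenerate* if Eq. (6) and the condition of fixed power, linearized in $(U,K)$, have no nonzero solution in $X\times\mathbb R$.

**Lemma 1.** *Suppose that, at some values of $(d_j,c_j,m_j,\kappa,Q)$ with $\kappa\ge0$ and $J(Q)<0$, there is exactly one normalized ground state $U_0$, and that it is nondegenerate. Then $U_0$ continues to a soliton in $X$ at all nearby values. Where $\kappa>0$, this soliton is the unique ground state, and is stable.*

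*Proof.* In the gap, the linearization is an isomorphism plus a compact operator. It is injective, hence invertible. The implicit function theorem gives a locally unique continuation.

As the parameters tend to the given values, normalized ground states form a minimizing sequence for the limiting problem, up to factors tending to 1. A subsequence converges after translations. The map $U\mapsto U^\sharp$ is continuous in $H^1$ and removes translations, so the normalized ground states converge to $U_0$. Their propagation constants converge by Eq. (10). They therefore coincide with the continuation, and Theorems 1 and 2 apply. ∎

## 4. High-power solitons

### 4.1 The limiting model without mixing and walkoff

The substitution $U=\ell^2\tilde U(\ell^2z,\ell\tau)$, with $\ell=Q^{1/3}$, makes the power equal to 1. It replaces $(c_j,m_j,\kappa)$ by $(c_j/\ell,m_j/\ell^2,\kappa/\ell^2)$. All these coefficients vanish as $Q\to\infty$. In the limiting problem $J<0$, as is seen by broadening any pulse with $\mathcal N>0$ at fixed power.

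**Lemma 2.** *For $c_j=m_j=\kappa=0$, $Q=1$ and any $d_j>0$, there is exactly one normalized ground state $a=(a_1,a_2,a_3)$. It is nondegenerate. Its components are positive, even, and decreasing for $\tau>0$.*

This is a three-wave counterpart of the results of Refs. [7,8]. Monotone ratios like those used below also appear in Ref. [8].

*Proof.* By Section 3.2, a normalized ground state is a positive even solution of

$$\mathcal A_ja_j\equiv-d_ja_j''+\mu_ja_j=a_la_m,\qquad(\mu_1,\mu_2,\mu_3)=(K,K,2K),\tag{12}$$

where $K>0$ and $\{j,l,m\}=\{1,2,3\}$. Such solutions decay exponentially.

On real triples put $(\mathcal Vx)_j=a_lx_m+a_mx_l$ and $\mathcal G=\mathcal A^{-1}\mathcal V$. The operator $\mathcal G$ is compact and self-adjoint for the scalar product $\langle x,\mathcal Ay\rangle$, and $\mathcal Ga'=a'$.

On odd triples, viewed on $\tau>0$, $\mathcal G$ preserves positivity and $\mathcal G^2$ improves it. By the Perron–Frobenius theorem, its largest eigenvalue there is simple, and is the only one with an eigenvector of one sign. For a ground state, minimality gives $\mathcal G\le1$ on odd triples. Hence $a_j'<0$ for $\tau>0$.

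*Step 1: the even spectrum.* Let $a$ be any positive, even, decreasing solution of Eq. (12). Hopf's lemma, applied to $-a_j'$, gives $a_j''(0)<0$. The triples $(t_1a_1,t_2a_2,t_3a_3)$ with constant $t_j$ form an invariant space $\mathcal E$, on which $\mathcal G$ has eigenvalues $2,-1,-1$. We claim that $\mathcal G<1$ on the space $\mathcal E^\perp$ of even triples orthogonal to $\mathcal E$.

Call an even or odd triple $x$ *monotone* if all ratios $P_j=x_j/a_j$ are nonincreasing on $\tau>0$. We first show that $y=\mathcal Gx$ is then monotone. With $Y=y_j/a_j$, $F=d_ja_j^2Y'$ and $\omega=a_1a_2a_3$, we have

$$F'=\omega\,(Y-P_l-P_m),\qquad F(\infty)=0.$$

In the even case $F(0)=0$. In the odd case $x,y\le0$ on $\tau>0$, so $F(0)\le0$. On a maximal interval where $F>0$, the bracket would increase strictly, so $F'$ could change sign only from minus to plus. This is impossible for a positive function vanishing at both ends. Hence $F\le0$, and $y$ is monotone.

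Every smooth compactly supported even or odd triple is a difference of two monotone ones. Subtracting an element of $\mathcal E$ preserves monotonicity. Monotone triples therefore span dense subspaces of the odd space and of $\mathcal E^\perp$.

In either space, if the largest eigenvalue $\rho$ is positive, the powers of $(\mathcal G+\|\mathcal G\|)/(\rho+\|\mathcal G\|)$ converge to the projection on its eigenspace. That eigenspace thus contains a nonzero monotone triple. In the odd space this triple is a multiple of $a'$, so each $a_j'/a_j$ is nonincreasing.

Suppose that $\rho\ge1$ on $\mathcal E^\perp$, with a monotone eigenvector $x$. Orthogonality to $\mathcal E$ means $\int_0^\infty\omega P_j=0$. Hence $x_j(0)>0$ unless $x_j\equiv0$. Integrating $a'\cdot\mathcal Ax-x\cdot\mathcal Aa'$ over $\tau>0$ gives

$$-\sum_jd_jx_j(0)a_j''(0)=\Big(\frac1\rho-1\Big)\sum_j\int_0^\infty\omega P_j\Big(\frac{a_l'}{a_l}+\frac{a_m'}{a_m}\Big)d\tau.\tag{13}$$

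The left side is positive. In each integral, $P_j$ and the bracket are nonincreasing, and $P_j$ has zero $\omega$-mean. The integrals are therefore nonnegative, and the right side is not positive. This contradiction proves the claim.

*Step 2: uniqueness.* Fix $K$. Let $\Sigma$ be the set of triples of even, nonnegative functions, nonincreasing on $\tau>0$, with $\langle x_j,\mathcal A_jx_j\rangle=1$. This set is connected. Put $Z=\int x_1x_2x_3>0$.

Define a continuous map $\mathcal T:\Sigma\to\Sigma$ by replacing, for $j=1,2,3$ in turn, $x_j$ by $\mathcal A_j^{-1}(x_lx_m)$ scaled to unit norm. Each replacement is the unique maximizer of $Z$ in that component. So $\mathcal T$ strictly increases $Z$, except at fixed points. These correspond, through $a=x/Z$, to the positive even decreasing solutions of Eq. (12).

The set $\Sigma$ is precompact in $L^4$, since it is bounded in $H^1$ and $x_j\lesssim|\tau|^{-1/2}$. Along a trajectory of $\mathcal T$, the norms by which we divide are at least the initial value of $Z$. Each trajectory is thus precompact in $H^1$, and its limit points are fixed points.

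At a fixed point, the second variation of $Z$ on the product of the three unit spheres is $Z\langle y,\mathcal A(\mathcal G-1)y\rangle$, with $y\in\mathcal E^\perp$. By Step 1, every fixed point is a nondegenerate local maximum, and so is isolated. Small neighborhoods of it cut out by level sets of $Z$ are invariant under $\mathcal T$, so it attracts them.

The basins of attraction are therefore disjoint open sets covering $\Sigma$. By connectedness there is only one. The solution scales as $Ka(\sqrt K\tau)$, with power proportional to $K^{3/2}$, so $Q=1$ fixes $K$.

*Step 3: nondegeneracy.* A variation in $X$ has the form $x+iy$, with $x$ real and even, and $y$ real and odd. The real part obeys $(\mathcal A-\mathcal V)x=-\dot K\,\Gamma a$. By Step 1, its only even solution is $x=\dot K\,\partial_Ka$. Fixed power requires $\dot K=0$.

For $y_j=a_j\theta_j$, the quadratic form of the equation for $y$ is

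$$\sum_jd_j\int a_j^2\theta_j'^2+\int\omega\,(\theta_1+\theta_2-\theta_3)^2.$$

It can vanish only for constant $\theta_j$. Being odd, these constants are zero. ∎

### 4.2 Stable and unstable solitons

**Theorem 3.** *Fix any values of the parameters and of $v$. For all sufficiently large $Q$ there are two solitons of power $Q$, with $K$ in the gap, of the form*

$$U_\pm(\tau)=\ell^2\left[(a_1,\pm a_2,\pm a_3)+o(1)\right](\ell\tau),\qquad\ell=Q^{1/3},\tag{14}$$

*where $o(1)$ is in $H^1$. The out-of-phase soliton $U_+$ is the unique ground state, and is stable. The in-phase soliton $U_-$ is linearly unstable, with a real growth rate $\gtrsim\kappa^{1/2}Q^{1/3}$.*

*Proof.* Lemmas 1 and 2 give $U_+$. Reversing the signs of $u_2,u_3$ reverses the sign of the mixing. Thus $U_-$ corresponds to the continuation $U$ of $a$ to the scaled mixing constant $-\tilde\kappa$, where $\tilde\kappa=\kappa/\ell^2$. We prove its instability by the classical variational argument [17].

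Write the perturbation as $x+iy$, now with $x,y\in X$. The linearized equations take the form

$$x_z=L_-y,\qquad y_z=-L_+x.$$

The operators $L_\pm$ are self-adjoint, and their forms are compact perturbations of positive definite forms on $X$. Phase invariance gives $L_-\Gamma U=0$.

Let $\Pi$ be the $L^2$ projection orthogonal to $\Gamma U$. In the limiting problem, $\Pi L_+\Pi$ is nonnegative on the range of $\Pi$ by minimality. It has no kernel there by nondegeneracy, so it is coercive. Coercivity persists for large $\ell$, and its inverse $\mathcal R$ is positive and uniformly bounded. Define

$$-\zeta^2=\inf\{\langle y,L_-y\rangle:\ y=\Pi y\in X,\ \langle y,\mathcal Ry\rangle=1\}.\tag{15}$$

For $y_0=(u_1,-u_2,0)$, Eq. (6) gives $L_-y_0=-2\tilde\kappa\,(u_2,-u_1,0)$. Hence $\langle\Pi y_0,L_-\Pi y_0\rangle=-4\tilde\kappa\langle u_1,u_2\rangle$. The infimum is thus negative, and $\zeta^2\gtrsim\tilde\kappa$.

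On the constraint set,

$$\|y\|^2\le\langle y,\mathcal Ry\rangle^{1/2}\langle y,L_+y\rangle^{1/2}\lesssim\|y\|_{H^1}.$$

So the infimum is finite, and minimizing sequences are bounded in $H^1$. A weak limit satisfies $\langle y,L_-y\rangle\le-\zeta^2$ and $\langle y,\mathcal Ry\rangle\le1$. By scaling it is a minimizer, and $L_-y=-\zeta^2\mathcal Ry$.

Put $x=-\zeta\mathcal Ry$. After adding a suitable multiple of $\Gamma U$ to $y$, we have $L_-y=\zeta x$ and $L_+x=-\zeta y$. This perturbation grows as $e^{\zeta z}$. In the original units the rate is $\ell^2\zeta\gtrsim\sqrt\kappa\,\ell$. ∎

## 5. Low-power solitons

### 5.1 Reduction to the envelopes

Assume that $\lambda_F<\lambda_S$, so that $Q_*=0$ and $s(k)\gtrsim1+k^2$. Assume also that the one or two minima $k_j$ of $\lambda$ have $h_j\equiv\lambda''(k_j)/2>0$. Set

$$\varepsilon=Q,\quad\xi=\varepsilon\tau,\quad(u_1,u_2)=\varepsilon\Phi(\xi),\quad u_3=\varepsilon^2W(\xi),\quad K=-\lambda_F+\varepsilon^2\nu.$$

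Let $q$ be the wavenumber conjugate to $\xi$. Introduce the Fourier multipliers $L=\varepsilon^{-2}[M(\varepsilon q)-\lambda_F]$ and $S=s(\varepsilon q)$. The stationary problem becomes

$$(L+\nu)\Phi=W\binom{\Phi_2^*}{\Phi_1^*},\qquad(S+2\varepsilon^2\nu)W=\Phi_1\Phi_2,\qquad\|\Phi\|^2+2\varepsilon^2\|W\|^2=1.\tag{16}$$

Write $e_j=e(k_j)=(e_{j1},e_{j2})$ and $w_j=e^{ik_j\xi/\varepsilon}$. The limiting problem will be to minimize

$$I(f)=\sum_jh_j\|f_j'\|^2-\int V,\qquad V=\sum_jg_j|f_j|^4+g_{12}|f_1f_2|^2,\tag{17}$$

under $\sum_j\|f_j\|^2=1$. The coefficients are

$$g_j=\frac{(e_{j1}e_{j2})^2}{s(2k_j)},\qquad g_{12}=\frac{(e_{11}e_{22}+e_{12}e_{21})^2}{s(k_1+k_2)}.$$

For a single minimum, $f_2$ is absent. The infimum $I_0$ is negative. The argument of Theorem 1, with the exponent 2 in place of $3/2$, shows that minimizing sequences are precompact up to translations. Minimizers solve

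$$-h_jf_j''+\nu_0f_j=\partial V/\partial f_j^*.\tag{18}$$

Expansions about one or two minima were made formally in Ref. [9]. A rigorous scalar reduction with one minimum is given in Ref. [18]. With two minima, Eq. (18) leaves the relative phase of $f_1,f_2$ free, and with it the position of the fringes under the envelope. Theorem 2 fixes this phase exactly.

**Lemma 3.** *(i) Every sequence of normalized ground states with $\varepsilon\to0$ has a subsequence along which $\nu\to\nu_0>0$ and, in $L^2\cap L^\infty$,*

$$\Phi=\sum_je_jw_jf_j+o(1),\qquad W=\sum_{j,l}\frac{e_{j1}e_{l2}}{s(k_j+k_l)}w_jw_lf_jf_l+o(1).\tag{19}$$

*Here $f$ is a minimizer of $I$ with $\hat f_j\ge0$.*

*(ii) Suppose that there is only one such minimizer. Suppose also that Eq. (18) and the norm constraint, linearized in $(f,\nu_0)$, have no nonzero solution with real Fourier transforms. Then, for small $Q$, the normalized ground state is unique and nondegenerate.*

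*Proof.* *Step 1: envelopes.* Put $\|\Phi\|_\varepsilon^2=\|\Phi\|^2+\langle\Phi,L\Phi\rangle$. We have $L\gtrsim\Delta^2$, where $\Delta(q)=\min_j|q-k_j/\varepsilon|$. The Cauchy–Schwarz inequality with the weight $t^2+\Delta^2$, at $t=\|\Phi\|_\varepsilon/\|\Phi\|$, gives

$$\|\Phi\|_\infty^2\lesssim\|\hat\Phi\|_{L^1}^2\lesssim\|\Phi\|\,\|\Phi\|_\varepsilon.\tag{20}$$

Define the envelopes of any $\Phi$ by $\hat f_j^\varepsilon(q)=e(k_j+\varepsilon q)\cdot\hat\Phi(q+k_j/\varepsilon)$ in the window $|q|<\varepsilon^{-1/2}$, and by zero elsewhere. Then

$$\langle\Phi,L\Phi\rangle\ge\sum_j\left[h_j-O(\varepsilon^{1/2})\right]\|(f_j^\varepsilon)'\|^2.\tag{21}$$

The transform of the remainder $\Phi-\sum_je_jw_jf_j^\varepsilon$ has three parts:

- the part outside the windows, where $L\gtrsim\Delta^2\ge\varepsilon^{-1}$;
- the upper-branch part inside them, where $L\ge2\kappa\varepsilon^{-2}$;
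- the part due to $e(k_j+\varepsilon q)-e_j=O(\varepsilon^{1/2})$.

Each is $O(\varepsilon^{1/2})\|\Phi\|_\varepsilon$ in $L^2$. By Cauchy–Schwarz, each is $O(\varepsilon^{1/4})\|\Phi\|_\varepsilon$ in $L^1$.

The spectrum of $w_jw_lf_j^\varepsilon f_l^\varepsilon$ lies where $S=s(k_j+k_l)+O(\varepsilon^{1/2})$. Terms with different $k_j+k_l$ are orthogonal for small $\varepsilon$. Consequently, if $\|\Phi\|_\varepsilon$ and $\nu\ge0$ are bounded, Eq. (19) holds for $\Phi$ and $W=(S+2\varepsilon^2\nu)^{-1}\Phi_1\Phi_2$, with $f^\varepsilon$ in place of $f$. Moreover,

$$\langle\Phi_1\Phi_2,S^{-1}\Phi_1\Phi_2\rangle=\int V(f^\varepsilon)+o(1).\tag{22}$$

*Step 2: convergence.* The scaled energy satisfies

$$\varepsilon^{-3}E=\langle\Phi,L\Phi\rangle+\langle W,SW\rangle-2\langle W,\Phi_1\Phi_2\rangle\ge\langle\Phi,L\Phi\rangle-\langle\Phi_1\Phi_2,S^{-1}\Phi_1\Phi_2\rangle.\tag{23}$$

Take a minimizer $f$ of $I$. Set $\hat\Phi(q+k_j/\varepsilon)=e(k_j+\varepsilon q)\hat f_j(q)$ in the windows and zero elsewhere, and $W=S^{-1}\Phi_1\Phi_2$. After multiplication by $1+o(1)$ to adjust the power, this trial state gives $\varepsilon^{-3}J\le I_0+o(1)$.

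For a ground state, Eqs. (20) and (23) then give $\langle\Phi,L\Phi\rangle\lesssim\|\Phi\|_\varepsilon$. So $\|\Phi\|_\varepsilon$ is bounded. By Eqs. (16) and (10), so are $\|W\|$ and $\nu>0$.

Equations (21)–(23) now show that $\sum_j\|f_j^\varepsilon\|^2\to1$ and $I(f^\varepsilon)\to I_0$. A subsequence converges in $H^1$ after translations. By Theorem 2, $\hat f_j^\varepsilon\ge0$, so taking moduli of the transforms removes the translations. Finally, Eq. (10) gives $\nu\to-I_0+\int V(f)=\nu_0$. This proves (i).

*Step 3: uniqueness.* Equations (16) are quadratic in $(\Phi,W,\nu)$. The difference of two solutions therefore solves exactly the system linearized at their mean. The mean of two normalized ground states also satisfies Eq. (19).

It is thus enough to exclude, along any sequence satisfying Eq. (19) with $\nu\to\nu_0$, nonzero solutions with real transforms of

$$(L+\nu)\dot\Phi=\dot W\binom{\Phi_2^*}{\Phi_1^*}+W\binom{\dot\Phi_2^*}{\dot\Phi_1^*}-\dot\nu\Phi,\tag{24}$$

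$$(S+2\varepsilon^2\nu)\dot W=\dot\Phi_1\Phi_2+\Phi_1\dot\Phi_2-2\varepsilon^2\dot\nu W,\qquad\langle\Phi,\dot\Phi\rangle+2\varepsilon^2\langle W,\dot W\rangle=0.$$

Suppose that they exist, and scale them so that $\|\dot\Phi\|_\varepsilon+|\dot\nu|=1$. Along a subsequence, $\dot\nu\to\dot\nu_0$, and the envelopes of $\dot\Phi$ converge to some $\dot f_j$, weakly in $H^1$ and locally uniformly. Their products with the decaying functions $f_l$ converge strongly in $L^2$.

Up to $o(1)$ in $L^2$, $\dot W$ is then the variation of the sum for $W$ in Eq. (19), in the direction $\dot f$. To the same accuracy, the right side of Eq. (24) is a finite sum of fixed $L^2$ functions times carriers $w_jw_lw_m^*$. These functions depend real-linearly on $(\dot f,\dot\nu_0)$.

Take the transform of Eq. (24) at $q+k_j/\varepsilon$, for bounded $q$, and project it on $e(k_j+\varepsilon q)$. The operator $L$ becomes $h_jq^2$ in the limit, and only the terms with carrier $w_j$ survive. The result is the linearization of Eq. (18). The constraint becomes $\sum_j\langle f_j,\dot f_j\rangle=0$.

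By hypothesis, $\dot f=0$ and $\dot\nu_0=0$. The whole right side of Eq. (24) then tends to zero in $L^2$. Since $\nu\to\nu_0>0$, we get $\|\dot\Phi\|_\varepsilon\to0$, a contradiction. ∎

### 5.2 Single-humped solitons

We use the following standard facts about the cubic Schrödinger soliton. The minimum of $h\|f'\|^2-\gamma\int|f|^4$ at $\|f\|=1$ is $-\gamma^2/(12h)$. Up to shift and phase, it is attained only at

$$\phi(\xi)=\sqrt{\eta/2}\ \mathrm{sech}(\eta\xi),\qquad\eta=\frac{\gamma}{2h},\qquad\nu_0=h\eta^2.\tag{25}$$

Let $\mathcal L_c=-h\partial_\xi^2+\nu_0-c\phi^2$. The operator $\mathcal L_{2\gamma}$ is nonnegative, with kernel spanned by $\phi$. The operator $\mathcal L_{6\gamma}$ is invertible on even functions, and $\langle\phi,\mathcal L_{6\gamma}^{-1}\phi\rangle=-1/(4\nu_0)\ne0$.

A variation with a real transform has an even real part and an odd imaginary part. These are governed by $\mathcal L_{6\gamma}$ and $\mathcal L_{2\gamma}$, respectively. Both therefore vanish at fixed norm, and Lemma 3 gives the following result.

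**Theorem 4.** *Let $\lambda_F<\lambda_S$, and let $\lambda$ attain its minimum at a single nondegenerate point. For small $Q$ the ground state is unique and stable. Its normalized form is given by Eq. (19) with $f_1=\phi$, $h=h_1$ and $\gamma=g_1$.*

Each intensity is thus uniformly close, relative to its height, to a single-humped profile. In the symmetric case this applies for $b^2<\kappa$ and $\alpha>2\sigma(1-\kappa)$.

### 5.3 Multi-humped solitons

We say that a function has *at least $N$ humps* if there are points $\tau_0<\dots<\tau_{2N}$ such that its value at each odd-numbered point exceeds the values at both neighboring points. This property survives small uniform perturbations.

**Theorem 5.** *(a) In the symmetric case, let $b^2>\kappa$ and $\alpha>\sigma(2-b^2-\kappa^2/b^2)$. For all small $Q$, the ground state is unique and stable. Its normalized form satisfies, uniformly in $\tau$,*

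$$|u_{1,2}|^2=\frac{\eta Q^2}{4}\,\mathrm{sech}^2(\eta Q\tau)\,(1+r\cos2k_0\tau)+o(Q^2),\tag{26}$$

$$u_3=\frac{\eta Q^2}{4}\,\mathrm{sech}^2(\eta Q\tau)\left[\frac1{s(0)}+\frac{r\cos2k_0\tau}{s(2k_0)}\right]+o(Q^2),\tag{27}$$

*where $r,k_0$ are given by Eq. (8), and*

$$\eta=\frac1{1-r^2}\left[\frac1{4s(0)}+\frac{r^2}{8s(2k_0)}\right].$$

*For any $N$, all three intensities have at least $N$ humps once $Q$ is small enough. At any such $Q$, uniqueness, stability and these humps persist under small changes of all the parameters and of $v$.*

*(b) Let $\delta,\beta,\sigma,D,\alpha,\kappa$ be arbitrary, and $v=0$. For every sufficiently large $b_1$ there is a $b_2$, with $b_2/b_1\to-1/\delta$ as $b_1\to\infty$, that has the following property. For any $N$ and all small enough $Q$, the ground states form a stable set, and all three intensities of each of them have at least $N$ humps.*

*In both cases, every solution starting sufficiently close to a ground state keeps at least $N$ humps in each intensity for all $z$.*

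*Proof.* Suppose first that both envelopes in Eq. (19) are nonzero. Then $f_j(0)>0$, since $\hat f_j\ge0$. Consider the points $\tau=n\pi/|k_1-k_2|$ with fixed integers $n$, at which $\xi\to0$. All terms of each sum in Eq. (19) are in phase for even $n$. For odd $n$, some have opposite signs. Each limiting intensity is thus strictly larger at even $n$ than at odd $n$.

This yields $N$ humps for all small $Q$, provided that every minimizer of $I$ has two nonzero components. The last assertion of the theorem then follows from stability, the embedding $H^1\subset L^\infty$, and the compactness of the set of normalized ground states.

(a) The condition on $\alpha$ is $\lambda_F<\lambda_S$. By Eq. (8),

$$h_{1,2}=h=\frac{1-r^2}{2},\qquad g_{1,2}=g=\frac{r^2}{4s(2k_0)},\qquad g_{12}=\frac1{s(0)}.$$

Since $s(2k_0)>s(0)$, we have $g_{12}>2g$. With $\gamma=(2g+g_{12})/4$,

$$V=\gamma\left(|f_1|^2+|f_2|^2\right)^2-\tfrac14(g_{12}-2g)\left(|f_1|^2-|f_2|^2\right)^2.$$

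Also $\sum_j\|f_j'\|^2\ge\|\,|f|'\,\|^2$, where $|f|^2=|f_1|^2+|f_2|^2$. A minimizer must therefore have $|f_1|=|f_2|=\phi(\xi-\xi_0)/\sqrt2$ and constant phases. The condition $\hat f_j\ge0$ leaves only $f_1=f_2=\phi/\sqrt2$.

In the linearization of Eq. (18), the two odd imaginary parts lie in the kernel of $\mathcal L_{2\gamma}$, so they vanish. The sum of the real parts is governed by $\mathcal L_{6\gamma}$. It vanishes, together with $\dot\nu_0$, as in Section 5.2. The difference of the real parts lies in the kernel of $\mathcal L_c$ with $c=3g-g_{12}/2<2\gamma$. This operator is positive definite, so the difference vanishes too.

Lemma 3(ii) and Theorem 1 now give uniqueness and stability. Equation (19) gives Eqs. (26) and (27). Lemma 1 gives the persistence.

(b) Put $b_1=b$, $b_2=-tb$ and $k=bx$. As $b\to\infty$, the matrix $M/b^2$ tends to

$$\mathrm{diag}\left(\delta^{-1}(x^2/2+x),\ \delta(x^2/2-tx)\right).$$

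Its lower eigenvalue has wells at $x=-1$ and $x=t$, with values $-1/(2\delta)$ and $-\delta t^2/2$. By the intermediate value theorem, there is a $t=t(b)\to1/\delta$ at which the minima of $\lambda$ over $k\le0$ and $k\ge0$ are equal.

For this choice, $\lambda_F/b^2\to-1/(2\delta)$ while $\lambda_S$ is fixed, so Lemma 3 applies for large $b$. Near each well the two limiting eigenvalues are distinct. Hence $e_1\to(1,0)$, $e_2\to(0,1)$ and $h_j\to d_j$. Also $s(bx)/b^2\to d_3x^2+1/\delta$. It follows that $g_j/g_{12}\to0$.

A state in which only $f_j$ is nonzero has $I\ge-g_j^2/(12h_j)$. Trial states with $f_1=f_2$ give

$$I_0\le-\frac{g_{12}^2}{96(h_1+h_2)},$$

which is strictly lower for large $b$. Every minimizer of $I$ therefore has two nonzero components. The stability of the set of ground states follows from Theorem 1. ∎

The humps in Eq. (26) do not become shallow as $Q\to0$. Near the center, the ratio of a maximum to the next minimum tends to $(b^2+\kappa)/(b^2-\kappa)$, which can be made arbitrarily large.

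Part (b) includes the values $\delta=2$, $\beta=0.778$, $\kappa=0.2$, $\sigma=4$, $D=1$, $\alpha=0.156$. These were used for the quasi-stable pulse of Ref. [3]; only the walkoff and the power have to be changed.

## 6. Conclusion

The three-wave system with linear mixing and walkoff has stable stationary solitons with arbitrarily many humps. For each $N$, there is an open set of parameters in which the ground state is unique, is stable, and has at least $N$ humps in all three waves. Stable sets of such solitons occur for any values of the other parameters, if the walkoff and power are chosen suitably.

For any walkoff and velocity, the ground states obey the sign rule (11), which forces a central peak and excludes a double-humped shape. At high power, the out-of-phase soliton is stable and the in-phase one is linearly unstable. This distinction, seen numerically in Ref. [3] without walkoff, thus holds for every walkoff and velocity.

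At intermediate powers, and in Theorem 5(b), we have proved the stability of the set of ground states, but not that it is a single orbit. We have not computed how large or small $Q$ must be, or found the low-power profile at $b^2=\kappa$. The existence of stable double-humped solitons other than ground states also remains open.

## References

1. C. Etrich, F. Lederer, B. A. Malomed, T. Peschel and U. Peschel, Prog. Opt. **41**, 483 (2000).
2. A. V. Buryak, P. Di Trapani, D. V. Skryabin and S. Trillo, Phys. Rep. **370**, 63 (2002).
3. A. Kaplan and B. A. Malomed, arXiv:nlin/0207027.
4. O. Lopes, Electron. J. Differential Equations **2014**, No. 153.
5. Y. Li, arXiv:2308.03408.
6. H. Hirayama and M. Ikeda, arXiv:2608.12983.
7. O. Lopes, Electron. J. Differential Equations **2009**, No. 162.
8. R. Chen and J. Wang, arXiv:2612.05010.
9. V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis and D. E. Pelinovsky, Phys. Rev. Lett. **110**, 264101 (2013).
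10. C. Kong *et al.*, arXiv:2608.07939.
11. A. C. Yew, B. Sandstede and C. K. R. T. Jones, Phys. Rev. E **61**, 5886 (2000).
12. W. C. K. Mak, B. A. Malomed and P. L. Chu, Phys. Rev. E **58**, 6708 (1998).
13. E. A. Ostrovskaya, Yu. S. Kivshar, D. V. Skryabin and W. J. Firth, Phys. Rev. Lett. **83**, 296 (1999).
14. L. Ling, D. E. Pelinovsky and H. Su, arXiv:2411.08787.
15. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
16. E. Lenzmann and J. Sok, arXiv:1805.06294; L. Bugiera, E. Lenzmann, A. Schikorra and J. Sok, arXiv:1908.06771; L. Bugiera, E. Lenzmann and J. Sok, arXiv:1908.06774.
17. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).
18. I. Naumkin and P. Raphaël, arXiv:1712.04484.
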